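\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\def\cA{{\mathcal A}}\def\cB{{\mathcal B}}\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}\def\cE{{\mathcal E}}\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}\def\cH{{\mathcal H}}\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}\def\cR{{\mathcal R}}\def\cU{{\mathcal U}}
\def\cW{{\mathcal W}}
\def\E{{\mathbb E}}\def\R{{\mathbb R}}\def\T{{\mathbb T}}\def\Z{{\mathbb Z}}
\def\of{{\bar f}}\def\cc{\curvearrowright}

\begin{document}

\title[The addition theorem for arbitrary compact groups]{The Juzvinski\u{\i} Addition Theorem for Free Group Actions on Arbitrary Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

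\begin{abstract}
We prove L. Bowen's conjecture that the $f$-invariant of a free group acting by automorphisms on a compact metrizable group is additive along invariant closed subgroups. We then remove the assumption that finite-entropy generating partitions exist. We extend the $f$-invariant to all probability-measure-preserving actions and show that the extension satisfies the Abramov--Rokhlin formula, the skew-product formula and the addition formula whenever the sum is not $\infty-\infty$. An example shows that this exception is necessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our model is the following theorem of Li \cite{Li12} and Lind--Schmidt \cite{LS09}.

\begin{thm}\label{thm:amenable}
If a countable amenable group acts by automorphisms on a compact metrizable group $G$ and preserves a closed normal subgroup $N$, then the Haar entropy of the action on $G$ is the sum of the Haar entropies of the actions on $N$ and on $G/N$.
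\end{thm}

It goes back to Juzvinski\u{\i} \cite{Ju65} for $\Z$ and to Lind--Schmidt--Ward \cite{LSW90} for $\Z^d$. Thomas \cite{Th71} gave a version for skew-products.

For a free group of finite rank, the role of entropy is played by Bowen's $f$-invariant \cite{Bo10a}, which is defined for actions with a finite-entropy generating partition. Bowen conjectured \cite[after Theorem 1.5]{Bo10c} that the addition formula holds for every $G$ whenever its three terms are defined. Bowen and Gutman \cite{BG14} proved this when $G$ is a Lie group, and when $N$ is totally disconnected and the cosets of some clopen normal subgroup of $N$ form a generating partition. The general case is raised again in \cite{Ha16} and is recorded as open in \cite{Bo18}.

We prove the conjecture. The idea is that a group extension becomes a direct product when it is pulled back over itself, and that the relative $f$-invariant is unchanged by such a pullback. The first fact is the familiar property of principal bundles.

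The conjecture is still weaker than Theorem \ref{thm:amenable} in one respect: it assumes that three generating partitions exist. Most of this paper is devoted to removing that assumption. We define an invariant $\of\in[-\infty,+\infty]$ of arbitrary actions, equal to $f$ whenever $f$ is defined, and prove the addition formula for $\of$. Both results are contained in Theorem \ref{thm:main}. The main new tool is Lemma \ref{lem:key}, which computes the maximum of the relative $f$-invariant over all joinings and shows that it is attained at a factor.

\subsection*{Organization}
The invariants and the main theorem are in \S\ref{sec:f}. In \S\ref{sec:skew} we deduce the main theorem, and its skew-product version, from three properties of $\of$. Two of these are proven in \S\ref{sec:relative}, which also contains a short direct proof of Bowen's conjecture. The third is proven in \S\ref{sec:key} and \S\ref{sec:proof}. Examples are in \S\ref{sec:examples}.

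\section{The $f$-invariant}\label{sec:f}

Fix a free group $\Gamma=\langle s_1,\dots,s_r\rangle$ with $r\ge1$ and identity $e$. Put $S=\{s_1^{\pm1},\dots,s_r^{\pm1}\}$ and let $B(n)$ be the set of words of length at most $n$. A \emph{system} is a measure-preserving action $\alpha$ of $\Gamma$ on a standard probability space $(X,\cB_X,\nu)$. A \emph{factor} is an invariant sub-$\sigma$-algebra. Null sets are ignored. An \emph{extension} of $X$ is a system with an equivariant measure-preserving map onto $X$. Partitions and $\sigma$-algebras keep their names when pulled back to an extension.

\emph{All partitions are countable and have finite Shannon entropy.} We write $\cQ\ge\cP$ if $\cQ$ refines $\cP$, and $\cP\subset\cG$ if $\cP$ is $\cG$-measurable. Let $g\cP=\alpha_g\cP$, let $\cP^W=\bigvee_{g\in W}g\cP$ for $W\subset\Gamma$, and let $\Sigma(\cP)=\cP^\Gamma$. For a factor $\cF$ put
\begin{align*}
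F(\cP|\cF)&=(1-2r)H(\cP|\cF)+\sum_{i=1}^rH(\cP\vee s_i\cP|\cF),\\
f(\cP|\cF)&=\inf_n F(\cP^{B(n)}|\cF)\in[-\infty,\infty).
\end{align*}
We drop $\cF$ from the notation when it is trivial. If $\cP$ is generating, that is, $\Sigma(\cP)=\cB_X$, then $f(\alpha)=f(\cP)$ is Bowen's $f$-invariant. It does not depend on $\cP$ (see Lemma \ref{lem:chain}).

\begin{defn}\label{def:fbar}
For factors $\cF\subset\cG$ and a partition $\cP\subset\cG$ let
\[
\varphi(\cP;\cG|\cF)=\inf_{\cQ\ge\cP}\big(F(\cQ|\cF)-F(\cQ|\cG)\big),
\]
where $\cQ$ ranges over the partitions of all extensions of $X$ that refine $\cP$. Let
\[
\of(\cG|\cF)=\sup_{\cP\subset\cG}\varphi(\cP;\cG|\cF),\qquad \of(\alpha)=\of(\cB_X).
\]
\end{defn}

One may think of $\cQ$ as a noisy observation of $\cG$, and of the difference as the information it carries, measured by $F$ instead of $H$. Proposition \ref{prop:formula} gives an equivalent formula involving no extensions. Clearly $\of(\alpha)$ is a measure-conjugacy invariant. We will see that $\of(\alpha)=f(\alpha)$ whenever $f(\alpha)$ is defined. We call a sum in $[-\infty,+\infty]$ \emph{defined} unless one term is $+\infty$ and the other is $-\infty$.

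\begin{thm}\label{thm:main}
Let $\alpha$ be an action of $\Gamma$ by continuous automorphisms on a compact metrizable group $G$, and let $N<G$ be a closed invariant subgroup, not necessarily normal. Let $\alpha_N$ and $\alpha_{G/N}$ be the induced actions, and give $G$, $N$ and $G/N$ their Haar probability measures.
\begin{enumerate}
\item If the three actions have finite-entropy generating partitions, then
\[f(\alpha)=f(\alpha_N)+f(\alpha_{G/N}).\]
\item In general,
\[\of(\alpha)=\of(\alpha_N)+\of(\alpha_{G/N})\]
whenever the sum is defined. Moreover $\of(\cB_G|\cB_{G/N})=\of(\alpha_N)$ without exception.
\end{enumerate}
\end{thm}

\begin{remark}
When the sum is undefined, the actions $\alpha_N$ and $\alpha_{G/N}$ need not determine $\of(\alpha)$; see \S\ref{sec:OW}. For $r=1$, $\of$ is the Kolmogorov--Sinai entropy (Remark \ref{rem:Z}), so (2) contains Juzvinski\u{\i}'s theorem. Bowen also stated his conjecture for free semigroups, and that case is covered by Remark \ref{rem:semigroup}.
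\end{remark}

\begin{remark}
Sofic entropy with respect to uniformly random permutation actions is another extension of $f$; see \cite{Ha16}. We do not know whether it agrees with $\of$ in the absence of a generating partition, and (2) makes no claim about it. Nor do we know whether $\alpha$ must have a finite-entropy generating partition when $\alpha_N$ and $\alpha_{G/N}$ do. Part (2) applies in either case.
\end{remark}

\section{Skew-products}\label{sec:skew}

Let $\alpha$ be a system on $X$ and $\beta$ an action of $\Gamma$ by continuous automorphisms on a compact metrizable group $G$. A \emph{cocycle} is a measurable map $\sigma:\Gamma\times X\to G$ with $\sigma(gg',x)=\beta_g(\sigma(g',x))\,\sigma(g,\alpha_{g'}x)$. The associated skew-product
\[
(\alpha\times_\sigma\beta)_g(x,y)=(\alpha_gx,\ \beta_g(y)\sigma(g,x))
\]
preserves the product of $\nu$ with Haar measure.

\begin{thm}\label{thm:skew}
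For all $\alpha,\beta,\sigma$ as above, $\of(\cB_{X\times G}|\cB_X)=\of(\beta)$, and
\[
\of(\alpha\times_\sigma\beta)=\of(\alpha)+\of(\beta)
\]
whenever the sum is defined. In particular $f(\alpha\times_\sigma\beta)=f(\alpha)+f(\beta)$ whenever these three terms are defined.
\end{thm}

Both theorems follow from a statement that does not involve compact groups.

\begin{thm}\label{thm:rel}
Let $\cF\subset\cG\subset\cH$ and $\cE\supset\cF$ be factors of a system.
\begin{enumerate}
\item If $\cG=\Sigma(\cP)\vee\cF$ for a partition $\cP$, then $\of(\cG|\cF)=f(\cP|\cF)$.
\item $\of(\cH|\cF)=\of(\cH|\cG)+\of(\cG|\cF)$ whenever the sum is defined.
\item If $\cG$ and $\cE$ are independent over $\cF$, then $\of(\cG\vee\cE|\cE)=\of(\cG|\cF)$.
\end{enumerate}
\end{thm}

We also use that $\of(\cG|\cF)$ depends only on the quotient system defined by $\cG$, together with its factor $\cF$. Indeed, any extension of that quotient can be joined to $X$, or to any given extension of $X$, relatively independently over $\cG$. This does not change $F(\cQ|\cF)$ or $F(\cQ|\cG)$.

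\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:skew} from Theorem \ref{thm:rel}]
For Theorem \ref{thm:main}, consider the direct product $\alpha\times\alpha_N$ on $G\times N$. Let $\cE,\cG,\cC,\cF$ be the factors generated by the equivariant maps sending $(x,k)$ to
\[
x,\qquad xk,\qquad k,\qquad xN
\]
respectively. Then $\cG$ is a copy of $\alpha$ in which $\cF$ is the factor $\alpha_{G/N}$, and $\cC$ is a copy of $\alpha_N$. Given $x$, the point $xk$ is uniformly distributed on $xN$, and this distribution depends only on the coset. Therefore
\begin{equation}\label{eq:square}
\begin{gathered}
\cG\text{ and }\cE\text{ are independent over }\cF\subset\cG\cap\cE,\\
\cC\text{ and }\cE\text{ are independent},\qquad \cG\vee\cE=\cC\vee\cE .
\end{gathered}
\end{equation}
Two applications of Theorem \ref{thm:rel}(3) give
\[
\of(\cG|\cF)=\of(\cG\vee\cE|\cE)=\of(\cC\vee\cE|\cE)=\of(\cC).
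\]
Now Theorem \ref{thm:rel}(2) gives Theorem \ref{thm:main}(2). Part (1) follows by Theorem \ref{thm:rel}(1), since $f$ never takes the value $+\infty$.

For Theorem \ref{thm:skew}, consider the direct product $(\alpha\times_\sigma\beta)\times\beta$, and let $\cE,\cG,\cC,\cF$ be generated by the maps sending $(x,y,k)$ to $(x,y)$, $(x,ky)$, $k$ and $x$. The second map is equivariant because $\beta_g(k)\beta_g(y)\sigma(g,x)=\beta_g(ky)\sigma(g,x)$. Given $(x,y)$, the point $ky$ is Haar distributed. So \eqref{eq:square} holds again, and we conclude in the same way.
\end{proof}

\section{Relative entropy}\label{sec:relative}

We use standard properties of Shannon entropy, including the continuity of $H(\cP|\cdot)$ along increasing and decreasing sequences of $\sigma$-algebras. We also use that if $\cG$ and $\cE$ are independent over $\cF\subset\cG\cap\cE$, then
\begin{equation}\label{eq:indep}
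H(\cP|\cD\vee\cE)=H(\cP|\cD\vee\cF)
\end{equation}
for every partition $\cP\subset\cG$ and $\sigma$-algebra $\cD\subset\cG$.

The next lemma is essentially due to Bowen \cite{Bo10c}. We include a proof because we need it relative to an arbitrary factor.

\begin{lem}\label{lem:chain}
Let $\cF$ be a factor and $\cP,\cQ,\cQ'$ partitions.
\begin{enumerate}
\item If $\cQ'\ge\cQ$ and $t\in S$, then $F(\cQ'|\cF)\le F(\cQ|\cF)+H(\cQ'|\cQ\vee t\cQ\vee\cF)$.
\item $F(\cP^{B(n)}\vee\cQ^{B(m)}|\cF)$ is non-increasing in each of $n,m\ge0$. Also $f(\cP|\cF)\le F(\cP|\cF)\le H(\cP|\cF)$.
\item $f(\cP\vee\cQ|\cF)=f(\cQ|\cF)+f(\cP|\Sigma(\cQ)\vee\cF)$.
\item $f(\cP|\cF)$ depends only on $\cF$ and $\Sigma(\cP)\vee\cF$.
\end{enumerate}
\end{lem}

\begin{proof}
All entropies in this proof are conditioned on $\cF$, which we suppress. The difference $F(\cQ')-F(\cQ)$ is at most
\[
(1-2r)H(\cQ'|\cQ)+\sum_{i=1}^r\big(H(\cQ'|\cQ\vee s_i\cQ)+H(s_i\cQ'|\cQ\vee s_i\cQ)\big).
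\]
Each of the $2r$ terms in the sum is at most $H(\cQ'|\cQ)$, and one of them equals $H(\cQ'|\cQ\vee t\cQ)$. This proves (1).

By (1), $F$ does not increase when a partition is joined with a $t$-translate of one of its coarsenings. We pass from $\cP^{B(n)}$ to $\cP^{B(n+1)}$ by joining the partitions $t\cP^{B(n)}$, $t\in S$, one at a time. This proves the monotonicity in (2). The inequality $F\le H$ is (1) with $\cQ$ trivial.

Write $\cP_n=\cP^{B(n)}$ and $\cQ_m=\cQ^{B(m)}$. Then
\[
F(\cP_n\vee\cQ_m)=F(\cQ_m)+(1-2r)H(\cP_n|\cQ_m)+\sum_iH(\cP_n\vee s_i\cP_n|\cQ_m\vee s_i\cQ_m).
\]
As $m\to\infty$ this tends to $f(\cQ)+F(\cP_n|\Sigma(\cQ))$. Let $n\to\infty$. By (2), the iterated limit equals the limit along $n=m$, which proves (3). If $\cP$ and $\cQ$ generate the same factor over $\cF$, then (3) gives $f(\cP)=f(\cP\vee\cQ)=f(\cQ)$. This is (4).
\end{proof}

This is all that Bowen's conjecture requires.

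\begin{proof}[Direct proof of Theorem \ref{thm:main}(1)]
With the factors of \eqref{eq:square}, choose partitions with $\Sigma(\cP)=\cG$, $\Sigma(\cQ)=\cC$ and $\Sigma(\cR)=\cF$. Lemma \ref{lem:chain} gives $f(\cP)=f(\cR)+f(\cP|\cF)$. Moreover
\[
f(\cP|\cF)=f(\cP|\cE)=f(\cQ|\cE)=f(\cQ).
\]
The outer equalities hold by \eqref{eq:indep}, and the middle one by Lemma \ref{lem:chain}(4).
\end{proof}

\begin{remark}\label{rem:semigroup}
Suppose that the free semigroup on $s_1,\dots,s_r$ acts by measure-preserving maps $T_g$. Read $g\cP$ as $T_g^{-1}\cP$, take $S=\{s_1,\dots,s_r\}$, and call $\cF$ a factor if $T_t^{-1}\cF\subset\cF$ for all $t\in S$. The two preceding proofs apply unchanged. Hence Theorem \ref{thm:main}(1) also holds for free semigroups of endomorphisms that preserve the Haar measures of $G$ and $N$.
\end{remark}

We return to groups. The following is a relative form of the Markov approximation of \cite{Bo10c}.

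\begin{lem}\label{lem:markov}
Given a partition $\cQ$ and a factor $\cG$ of $X$, there is a partition $\cQ'$ of an extension of $X$ such that
\begin{enumerate}
\item $F(\cQ'|\cF)=F(\cQ|\cF)$ for every factor $\cF\subset\cG$;
\item $\cQ'$ refines every $\cG$-measurable partition that $\cQ$ refines;
\item $f(\cQ'|\cG)=F(\cQ|\cG)$.
\end{enumerate}
\end{lem}

\begin{proof}
Label the atoms of $\cQ$ by a countable set $A$, and let $q_g(x)$ be the label of $\alpha_g^{-1}x$. Consider the Cayley tree with edges $\{g,gs_i\}$. For $x\in X$, let $m_x$ be the law of the tree-indexed Markov chain on $A^\Gamma$ whose marginal on each edge is the conditional law of $(q_g,q_{gs_i})$ given $\cG$ at $x$. These marginals agree at common vertices, so $m_x$ exists and is unique. The map $x\mapsto m_x$ is $\cG$-measurable and equivariant. Hence $X\times A^\Gamma$ with the measure $\int\delta_x\times m_x\,d\nu(x)$ is an extension of $X$.

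Let $\cQ'$ be the partition given by the coordinate at $e$. The labelled pairs $(\cQ',s_i\cQ')$ and $(\cQ,s_i\cQ)$ have the same conditional law given $\cG$. This gives (1) and (2).

Put $I_i=2H(\cQ|\cG)-H(\cQ\vee s_i\cQ|\cG)$. If $T$ is a finite subtree with $e_i(T)$ edges of type $s_i$, then the Markov property gives
\[
H\big((\cQ')^T|\cG\big)=|T|\,H(\cQ|\cG)-\sum_ie_i(T)I_i .
\]
Now $F((\cQ')^{B(n)}|\cG)$ is the sum of these quantities over the subtree $B(n)$, with weight $1-2r$, and the subtrees $B(n)\cup s_iB(n)$, with weight $1$. We have
\[
|B(n)\cup s_iB(n)|=|B(n)|+(2r-1)^n,\qquad (r-1)|B(n)|=r(2r-1)^n-1,
\]
so the weighted number of vertices is $1$. A finite tree has one edge fewer than it has vertices, so the weighted number of edges is $r$. By symmetry it is $1$ for each type. Thus $F((\cQ')^{B(n)}|\cG)=H(\cQ|\cG)-\sum_iI_i=F(\cQ|\cG)$ for all $n$.
\end{proof}

\begin{lem}\label{lem:phi}
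Let $\cF\subset\cG$ be factors and write $\varphi(\cP)=\varphi(\cP;\cG|\cF)$.
\begin{enumerate}
\item $\varphi$ is monotone under refinement, and $\varphi(\cP')\le\varphi(\cP)+H(\cP'|\cP\vee\cF)$ for all $\cP,\cP'\subset\cG$.
\item $\varphi(\cP)$ is the infimum of $f(\cQ|\cF)-f(\cQ|\cG)$ over all partitions $\cQ\ge\cP$ of extensions such that $f(\cQ|\cG)>-\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Monotonicity is clear. If $\cQ\ge\cP$, then replacing $\cQ$ by $\cQ\vee\cP'$ leaves $F(\cQ|\cG)$ unchanged. By Lemma \ref{lem:chain}(1), it increases $F(\cQ|\cF)$ by at most $H(\cP'|\cP\vee\cF)$. This proves (1).

For one inequality in (2), use $\cQ^{B(n)}$ in Definition \ref{def:fbar} and let $n\to\infty$. For the other, take any $\cQ\ge\cP$. The partition $\cQ'$ of Lemma \ref{lem:markov} refines $\cP$ and satisfies $f(\cQ'|\cF)-f(\cQ'|\cG)\le F(\cQ|\cF)-F(\cQ|\cG)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rel}(1)]
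If $\cQ\ge\cP$, then $f(\cQ|\cF)=f(\cP|\cF)+f(\cQ|\cG)$ by Lemma \ref{lem:chain}(3). So Lemma \ref{lem:phi}(2) gives $\varphi(\cP';\cG|\cF)=f(\cP|\cF)$ for every $\cP'\subset\cG$ refining $\cP$. The claim follows by monotonicity.
\end{proof}

\begin{remark}\label{rem:Z}
If $r=1$, then $f(\cQ|\cF)$ is the usual relative entropy rate, which decreases as $\cF$ grows. So for $\cQ\ge\cP$ we have $f(\cQ|\cF)-f(\cQ|\cG)\ge f(\cP|\cF)$, with equality for $\cQ=\cP$. Hence $\of$ is the relative Kolmogorov--Sinai entropy.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:rel}(2)]
Let $\cP_1\subset\cH$ and $\cP_2\subset\cG$. Adding and subtracting $F(\cQ|\cG)$ in Definition \ref{def:fbar} gives
\[
\varphi(\cP_1\vee\cP_2;\cH|\cF)\ge\varphi(\cP_1;\cH|\cG)+\varphi(\cP_2;\cG|\cF).
\]
Taking suprema proves the inequality $\ge$.

For the reverse inequality we may assume that neither summand is $+\infty$. Fix real numbers $a>\of(\cH|\cG)$, $b>\of(\cG|\cF)$ and $\epsilon>0$, and a partition $\cP\subset\cH$. By Lemma \ref{lem:markov}, some extension $X_1$ has a partition $\cQ\ge\cP$ with
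\[
F(\cQ|\cG)-F(\cQ|\cH)<a,\qquad f(\cQ|\cH)=F(\cQ|\cH).
\]
Choose $\cP'\subset\cG$ such that $H(\cQ\vee s_i\cQ|\cP')\le H(\cQ\vee s_i\cQ|\cG)+\epsilon$ for all $i$. By Lemma \ref{lem:phi}(2), some extension has a partition $\cR\ge\cP'$ with $f(\cR|\cG)>-\infty$ and $f(\cR|\cF)-f(\cR|\cG)<b$. Taking a relatively independent joining, we may assume that $\cR$ lives on an extension of $X_1$ and that $\Sigma(\cR)\vee\cG$ is independent of $\cB_{X_1}$ over $\cG$.

Put $\cD=\Sigma(\cR)\vee\cF$. Then $H(\cQ|\cD)\ge H(\cQ|\Sigma(\cR)\vee\cG)=H(\cQ|\cG)$, and $\cP'\subset\cD$. Since $1-2r<0$, it follows that $F(\cQ|\cD)\le F(\cQ|\cG)+r\epsilon$. Lemma \ref{lem:chain} and \eqref{eq:indep} now give
\begin{align*}
f(\cQ\vee\cR|\cF)&=f(\cR|\cF)+f(\cQ|\cD)\le f(\cR|\cF)+F(\cQ|\cG)+r\epsilon,\\
f(\cQ\vee\cR|\cH)&=f(\cQ|\cH)+f(\cR|\Sigma(\cQ)\vee\cH)=F(\cQ|\cH)+f(\cR|\cG).
\end{align*}
The second line is finite. Subtracting and using Lemma \ref{lem:phi}(2), we get $\varphi(\cP;\cH|\cF)\le a+b+r\epsilon$. Since $\cP$, $a$, $b$ and $\epsilon$ were arbitrary, the proof is complete.
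\end{proof}

\section{A key lemma}\label{sec:key}

The difficulty in Theorem \ref{thm:rel}(3) is that a partition of the larger system might use $\cE$ to lower the infimum in Definition \ref{def:fbar}. To exclude this we determine how much conditioning can raise $f$.

Let $(\xi_g)_{g\ne e}$ be independent real random variables with density $\frac12\exp(-|x|)$. Define a random function $\tau:\Gamma\to\R$ by $\tau(e)=0$ and $\tau(g)=\tau(g^-)+\xi_g$, where $g^-$ is the reduced word $g$ without its last letter. For a partition $\cR$ and a factor $\cF$ put
\[
\eta(\cR|\cF)=\E\,H\big(\cR\,\big|\,\cR^{\{\tau>0\}}\vee\cF\big)\in[0,H(\cR)],
\]
where $\E$ is the expectation over $\tau$.

\begin{lem}\label{lem:key}
Let $\cR$ be a partition and $\cF$ a factor of $X$.
\begin{enumerate}
\item $f(\cR|\cW)\le\eta(\cR|\cF)$ for every factor $\cW\supset\cF$ of every extension of $X$.
\item There is a factor $\Pi$ with $\cF\subset\Pi\subset\Sigma(\cR)\vee\cF$ and $f(\cR|\Pi)=\eta(\cR|\cF)$.
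\end{enumerate}
\end{lem}

Random pasts were introduced by Kieffer \cite{Ki75}; see also \cite{AMR21}. The proof of (1) adapts Seward's bound for Rokhlin entropy \cite{Se16}, in which the past comes from independent labels on the vertices. That bound is not a conjugacy invariant in general. Here the independent labels are on the edges, and this makes equality possible. The proof of (2) was suggested by the analysis of travelling waves in spatially coupled codes \cite{KRU15}. A related result of Shriver, recalled in \cite[\S1.1]{Sh23}, is that for certain Gibbs measures non-reconstruction implies that the product maximizes $f$ among self-joinings.

\begin{proof}[Proof of (1)]
Since $\eta(\cR|\cW)\le\eta(\cR|\cF)$, it suffices to treat $\cW=\cF$.

Let $L$ be a positive integer and let $\theta$ be uniform on $[0,L)$ and independent of $\tau$. Define $z(g)\in[0,L)$ by $z(g)\equiv\theta+\tau(g)\pmod L$. The increments of $\tau$ along edges are independent, symmetric and identically distributed. So the law of $z$ is invariant under the shift $(gz)(g')=z(g^{-1}g')$, and it defines a system $Z$. Put $k(g)=\lfloor Lz(g)\rfloor$, which takes $L^2$ values.

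In the direct product $X\times Z$, let $\cF'=\cF\vee\cB_Z$. Let $\cR_j$ be the partition that agrees with $\cR$ on $\{k(e)=j\}$ and has the complement of this set as one atom. The $\cR_j$ together generate the same factor over $\cF'$ as $\cR$ does. By \eqref{eq:indep} and Lemma \ref{lem:chain},
\begin{align*}
f(\cR|\cF)=f(\cR|\cF')&\le\sum_jH\Big(\cR_j\,\Big|\,\cF'\vee\bigvee_{l>j}\Sigma(\cR_l)\Big)\\
&=\E\,H\big(\cR\,\big|\,\cR^{\{g:\,k(g)>k(e)\}}\vee\cF\big).
\end{align*}
The last equality is obtained by conditioning on $z$. Fix $n$. With probability tending to $1$ as $L\to\infty$, the sets $\{k>k(e)\}$ and $\{\tau>0\}$ have the same intersection with $B(n)$. Hence
\[
f(\cR|\cF)\le\E\,H\big(\cR\,\big|\,\cR^{\{\tau>0\}\cap B(n)}\vee\cF\big).
\]
Now let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of (2)]
Let $M$ be the $\sigma$-finite measure on $\R^\Gamma$ that is the image of the product of Lebesgue measure and the law of $\tau$ under $(\theta,\tau)\mapsto u=\theta+\tau$. As in the previous proof, $M$ is shift-invariant. For $u\in\R^\Gamma$ put
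\[
\cA(u)=\cR^{\{u>0\}}\vee\cF,\qquad \Pi(u)=\bigcap_{m\ge1}\cA(u-m).
\]
Then $\cA(u)$ increases with $u$, and $g\cA(u)=\cA(gu)$. Conditional expectations and entropies given $\cA(u)$ are measurable in $u$, being limits of functions of finitely many of the events $\{u(g)>0\}$.

\smallskip\noindent\emph{Step 1: the factor $\Pi$.}
Adding a bounded function to $u$ does not change $\Pi(u)$. Changing finitely many of the $\xi_g$ changes $\tau$ by a bounded function. So for $\psi\in L^2(X)$, the conditional expectation of $\psi$ given $\Pi(\tau)$ is an $L^2(X)$-valued tail function of $(\xi_g)$. By Kolmogorov's zero-one law it is almost surely constant. Letting $\psi$ range over a countable dense set, we find a $\sigma$-algebra $\Pi$ with $\Pi(u)=\Pi$ for $M$-almost every $u$. It is invariant because $g\Pi(u)=\Pi(gu)$ and $M$ is shift-invariant. Clearly $\cF\subset\Pi\subset\Sigma(\cR)\vee\cF$.

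\smallskip\noindent\emph{Step 2: information gained from a subset of $\Gamma$.}
Fix $0<\delta<1$. For a partition $\cU\subset\Sigma(\cR)$ and a set $C\subset\Gamma$ let
\[
D(\cU,C)=\frac1\delta\int\Big(H\big(\cU|\cA(u)\big)-H\big(\cU|\cA(u+\delta1_C)\big)\Big)\,dM(u).
\]
The integrand is a conditional mutual information. It is nonnegative, and it increases when $C$ grows or $\cU$ is refined. By shift-invariance, $D(g\cU,gC)=D(\cU,C)$.

For almost every $\tau$, the function $\theta\mapsto H(\cU|\cA(\theta+\tau))$ decreases from $H(\cU|\Pi)$ at $-\infty$ to $0$ at $+\infty$. Integrating first in $\theta$ therefore gives
\begin{equation}\label{eq:total}
D(\cU,\Gamma)=H(\cU|\Pi).
\end{equation}
In particular $0\le D(\cU,C)\le H(\cU)$ for every $C$.

If $-\delta<\theta\le0$, then $\cR\subset\cA(u+\delta1_{\{e\}})$ and $\{u>0\}\subset\{\tau>0\}$. Restricting the integral to these $\theta$ shows that
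\begin{equation}\label{eq:root}
D(\cU,\{e\})\ge D(\cR,\{e\})\ge\eta(\cR|\cF)\qquad\text{if }\cU\ge\cR .
\end{equation}

\smallskip\noindent\emph{Step 3: additivity over branches.}
For $t\in S$ let $C_t$ be the set of reduced words beginning with $t$. These sets and $\{e\}$ partition $\Gamma$ into $2r+1$ \emph{cells}. Let $C$ be a union of cells. The map $u\mapsto u+\delta1_C$ translates $\theta$, translates each $\xi_t$ with $t\in S$ by $0$ or $\pm\delta$, and fixes every other $\xi_g$. So it sends $M$ to a measure whose density with respect to $M$ lies between $\exp(-2r\delta)$ and $\exp(2r\delta)$.

If $C'$ is a union of cells disjoint from $C$, then $D(\cU,C\cup C')-D(\cU,C)$ is the integral defining $D(\cU,C')$, taken with respect to this translated measure. The integrand is nonnegative and $D(\cU,C')\le H(\cU)$, so
\begin{equation}\label{eq:add}
D(\cU,C\cup C')=D(\cU,C)+D(\cU,C')+O(\delta),
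\end{equation}
where the implied constant depends only on $r$ and $H(\cU)$.

\smallskip\noindent\emph{Step 4: conclusion.}
Let $\cU=\cR^{B(n)}$. Observe that $s_i^{-1}C_{s_i}=\Gamma\setminus C_{s_i^{-1}}$. By \eqref{eq:total}, \eqref{eq:add} and monotonicity,
\begin{align*}
H(\cU\vee s_i\cU|\Pi)&=D(\cU\vee s_i\cU,\Gamma\setminus C_{s_i})+D(\cU\vee s_i\cU,C_{s_i})+O(\delta)\\
&\ge D(\cU,\Gamma\setminus C_{s_i})+D(s_i\cU,C_{s_i})+O(\delta)\\
&=D(\cU,\Gamma\setminus C_{s_i})+D(\cU,\Gamma\setminus C_{s_i^{-1}})+O(\delta).
\end{align*}
Sum over $i$ and use \eqref{eq:total} and \eqref{eq:add} again:
\begin{align*}
\sum_iH(\cU\vee s_i\cU|\Pi)&\ge2rH(\cU|\Pi)-\sum_{t\in S}D(\cU,C_t)+O(\delta)\\
&=(2r-1)H(\cU|\Pi)+D(\cU,\{e\})+O(\delta).
\end{align*}
By \eqref{eq:root}, $F(\cU|\Pi)\ge\eta(\cR|\cF)+O(\delta)$. Letting $\delta\to0$ and then $n\to\infty$ gives $f(\cR|\Pi)\ge\eta(\cR|\cF)$. The reverse inequality is (1).
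\end{proof}

\section{Proof of Theorem \ref{thm:rel}(3)}\label{sec:proof}

The key lemma lets us compute $\varphi$ from any exhausting sequence of partitions.

\begin{prop}\label{prop:formula}
Let $\cF\subset\cG$ be factors and let $\cP\le\cR_1\le\cR_2\le\cdots$ be partitions such that the factors $\cG_n=\Sigma(\cR_n)\vee\cF$ increase to $\cG$. Then
\[
\varphi(\cP;\cG|\cF)=\inf_n\Big(f(\cR_n|\cF)-\eta\big(\cR_n\,\big|\,\Sigma(\cP)\vee\cF\big)\Big).
\]
\end{prop}

\begin{proof}
Write $\eta_n=\eta(\cR_n|\Sigma(\cP)\vee\cF)$. By Lemma \ref{lem:key}(2), there is a factor $\Pi$ with $\Sigma(\cP)\vee\cF\subset\Pi\subset\cG$ and $f(\cR_n|\Pi)=\eta_n$. Form the relatively independent self-joining of $X$ over $\Pi$, and regard it as an extension of $X$ through the first coordinate. Let $\cQ$ be the copy of $\cR_n$ in the second coordinate. The two copies of $\Pi$ coincide, so $\cQ\ge\cP$ and $f(\cQ|\cF)=f(\cR_n|\cF)$. By \eqref{eq:indep}, $f(\cQ|\cG)=f(\cR_n|\Pi)=\eta_n$, which is finite. Lemma \ref{lem:phi}(2) now gives the inequality $\le$.

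Conversely, let $\cQ\ge\cP$ be a partition of an extension. Apply Lemma \ref{lem:markov} with the factor $\cG_n$ to obtain $\cQ'\ge\cP$. Expanding $f(\cR_n\vee\cQ'|\cF)$ in two ways by Lemma \ref{lem:chain}(3), we get
\begin{align*}
f(\cR_n|\cF)+F(\cQ|\cG_n)&=f(\cQ'|\cF)+f(\cR_n|\Sigma(\cQ')\vee\cF)\\
&\le F(\cQ|\cF)+\eta_n .
\end{align*}
The inequality uses Lemma \ref{lem:key}(1), which applies because $\Sigma(\cQ')\supset\Sigma(\cP)$. Thus
\[
f(\cR_n|\cF)-\eta_n\le F(\cQ|\cF)-F(\cQ|\cG_n).
\]
As $n\to\infty$ the right side tends to $F(\cQ|\cF)-F(\cQ|\cG)$. Taking the infimum over $\cQ$ gives the inequality $\ge$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rel}(3)]
Choose finite partitions $\cR_1\le\cR_2\le\cdots$ whose union generates $\cG$ as a $\sigma$-algebra. For every partition $\cP\subset\cG\vee\cE$ we have $H(\cP|\cR_m\vee\cE)\to0$. By Lemma \ref{lem:phi}(1) and Proposition \ref{prop:formula},
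\[
\of(\cG\vee\cE|\cE)=\sup_m\inf_{n\ge m}\Big(f(\cR_n|\cE)-\eta\big(\cR_n\,\big|\,\Sigma(\cR_m)\vee\cE\big)\Big).
\]
The same formula with $\cF$ in place of $\cE$ computes $\of(\cG|\cF)$. By \eqref{eq:indep}, none of the conditional entropies that enter the formula changes when $\cE$ is replaced by $\cF$.
\end{proof}

This completes the proofs of Theorems \ref{thm:main} and \ref{thm:skew}.

\section{Examples}\label{sec:examples}

Assume $r\ge2$ and let $\T=\R/\Z$. For a compact group $K$, the group $\Gamma$ acts on $K^\Gamma$ by the shift. We write $\of(\Gamma\cc G)$ for the invariant of an action on $G$ with Haar measure.

\subsection{The Ornstein--Weiss example over the circle}\label{sec:OW}

This variant of the example in \cite{OW87} shows that the exception in Theorem \ref{thm:main}(2) cannot be removed. Let $G=\T^\Gamma$ and let $N\cong\T$ be the subgroup of constant functions.

Let $\cR_n$ divide the coordinate at $e$ into $2^n$ dyadic arcs. Then $f(\cR_n)=n\log2$, and $\eta(\cR_n|\Sigma(\cR_m))=(n-m)\log2$ for $n\ge m$. Proposition \ref{prop:formula} gives $\varphi(\cR_m;\cB_G)=m\log2$. Hence $\of(\Gamma\cc G)=+\infty$.

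On the other hand, any system that factors onto the trivial action on $\T$ has $\of=-\infty$. Indeed, it has partitions $\cQ$ into invariant sets with arbitrarily large entropy, and Lemma \ref{lem:chain}(1) gives
\[
\varphi(\cP;\cB_X)\le F(\cP\vee\cQ)\le(1-r)H(\cQ)+H(\cP).
\]
So $\of(\Gamma\cc N)=-\infty$, and Theorem \ref{thm:main}(2) forces $\of(\Gamma\cc G/N)=+\infty$. The direct product $G'=N\times G/N$ has the same subgroup and the same quotient as $G$. Yet $\of(\Gamma\cc G')=-\infty$, while $\of(\Gamma\cc G)=+\infty$.

\subsection{An algebraic example}

For nonzero $h\in\Z\Gamma$ let $\phi_h:\T^\Gamma\to\T^\Gamma$ be right convolution by $h$, and let $X_h=\ker\phi_h$. The map $\phi_h$ is onto, because $\Z\Gamma$ has no zero divisors and so the dual map is injective. Here the total space and the quotient both have $\of=+\infty$, but the relative statement in Theorem \ref{thm:main}(2) still applies.

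\begin{prop}
For all nonzero $h,h'\in\Z\Gamma$ we have $\of(\Gamma\cc X_h)<+\infty$ and
\[
\of(\Gamma\cc X_{hh'})=\of(\Gamma\cc X_h)+\of(\Gamma\cc X_{h'}).
\]
\end{prop}

\begin{proof}
Let $\tilde x\in[0,1)^\Gamma$ be the lift of $x\in\T^\Gamma$. The random variables $\tilde x(g)-\frac12$ are orthogonal and have equal norms. By a theorem of Linnell \cite{Ln93}, convolution by a nonzero element of $\Z\Gamma$ is injective on $\ell^2(\Gamma)$, so its adjoint has dense range. Hence each $\tilde x(g)$ lies in the closed linear span of the constants and the coordinates of $\tilde xh$.

These coordinates are bounded, and their fractional parts are given by $\phi_h(x)$. So the finite partition $\cP$ defined by $\lfloor(\tilde xh)(e)\rfloor$ generates $\cB_{\T^\Gamma}$ over the factor $\cF$ defined by $\phi_h$. Theorems \ref{thm:main}(2) and \ref{thm:rel}(1) give
\[
\of(\Gamma\cc X_h)=f(\cP|\cF)\le H(\cP)<\infty .
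\]
Finally, $\phi_h$ maps $X_{hh'}$ onto $X_{h'}$ with kernel $X_h$. Since no term is $+\infty$, Theorem \ref{thm:main}(2) gives the formula.
\end{proof}

For instance, let $p\in\Z[t]$ vanish at no root of unity. The $\Z$-action defined by $p$ is ergodic, hence Bernoulli \cite{Ld77}, and its entropy is the logarithmic Mahler measure $m(p)$ \cite{LSW90}. The action on $X_{p(s_i)}$ is co-induced from it, so it is a Bernoulli shift of $\Gamma$ with base entropy $m(p)$. For any such polynomials $p_1,\dots,p_k$, the proposition gives
\[
\of\big(\Gamma\cc X_{p_1(s_{i_1})\cdots p_k(s_{i_k})}\big)=m(p_1)+\dots+m(p_k).
\]
This is the logarithm of the Fuglede--Kadison determinant, the value Hayes \cite{Ha16} obtained for sofic entropy. Taking each $p_j=2t^2-t+2$ gives non-expansive actions on connected infinite-dimensional groups with $\of=k\log2$. Neither case of the theorem in \cite{BG14} applies to these exact sequences.

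\begin{thebibliography}{LSW90}

\bibitem[AMR21]{AMR21} A. Alpeev, T. Meyerovitch and S. Ryu, \emph{Predictability, topological entropy and invariant random orders}, arXiv:1812.10833.

\bibitem[Bo10a]{Bo10a} L. Bowen, \emph{A measure-conjugacy invariant for free group actions}, Ann. of Math. 171 (2010).

\bibitem[Bo10c]{Bo10c} L. Bowen, \emph{Nonabelian free group actions: Markov processes, the Abramov--Rohlin formula and Yuzvinskii's formula}, Ergodic Theory Dynam. Systems 30 (2010), arXiv:0806.4420; corrigendum with Y. Gutman in the same journal.

\bibitem[Bo18]{Bo18} L. Bowen, \emph{A brief introduction to sofic entropy theory}, Proc. ICM 2018, arXiv:1711.02062.

\bibitem[BG14]{BG14} L. Bowen and Y. Gutman, \emph{A Juzvinski\u{\i} addition theorem for finitely generated free group actions}, Ergodic Theory Dynam. Systems 34 (2014), arXiv:1110.5029.

\bibitem[Ha16]{Ha16} B. Hayes, \emph{Fuglede--Kadison determinants and sofic entropy}, Geom. Funct. Anal. 26 (2016), arXiv:1402.1135.

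\bibitem[Ju65]{Ju65} S. A. Juzvinski\u{\i}, \emph{Metric properties of the endomorphisms of compact groups}, Izv. Akad. Nauk SSSR Ser. Mat. 29 (1965).

\bibitem[Ki75]{Ki75} J. C. Kieffer, \emph{A generalized Shannon--McMillan theorem for the action of an amenable group on a probability space}, Ann. Probab. 3 (1975).

\bibitem[KRU15]{KRU15} S. Kudekar, T. Richardson and R. Urbanke, \emph{Wave-like solutions of general 1-D spatially coupled systems}, IEEE Trans. Inform. Theory 61 (2015).

\bibitem[Li12]{Li12} H. Li, \emph{Compact group automorphisms, addition formulas and Fuglede--Kadison determinants}, Ann. of Math. 176 (2012).

\bibitem[Ld77]{Ld77} D. Lind, \emph{The structure of skew products with ergodic group automorphisms}, Israel J. Math. 28 (1977).

\bibitem[LS09]{LS09} D. Lind and K. Schmidt, preprint (2009), as cited in \cite{BG14}.

\bibitem[LSW90]{LSW90} D. Lind, K. Schmidt and T. Ward, \emph{Mahler measure and entropy for commuting automorphisms of compact groups}, Invent. Math. 101 (1990).

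\bibitem[Ln93]{Ln93} P. Linnell, \emph{Division rings and group von Neumann algebras}, Forum Math. 5 (1993).

\bibitem[OW87]{OW87} D. Ornstein and B. Weiss, \emph{Entropy and isomorphism theorems for actions of amenable groups}, J. Analyse Math. 48 (1987).

\bibitem[Se16]{Se16} B. Seward, \emph{Weak containment and Rokhlin entropy}, arXiv:1602.06680.

\bibitem[Sh23]{Sh23} C. Shriver, \emph{Typical sofic entropy and local limits for free group shift systems}, arXiv:2308.08041.

\bibitem[Th71]{Th71} R. K. Thomas, \emph{The addition theorem for the entropy of transformations of $G$-spaces}, Trans. Amer. Math. Soc. 160 (1971).

\end{thebibliography}

\end{document}
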